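\documentclass[11pt]{amsart}
\usepackage{times,amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Exponential averaging by a single transformation]
{Exponential Averaging by a Single Canonical Transformation
for a Charged Particle in a Strong Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

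\begin{abstract}
Br\"uning, Dobrokhotov and Pankrashkin showed that the planar motion of a
charge in a strong uniform magnetic field and an analytic periodic potential is
integrable up to an error $O(e^{-C/\eps})$, and they used this to locate the
spectrum of the Schr\"odinger operator. We give a short self-contained proof of
their averaging theorem. Neishtadt's chain of about $1/\eps$ changes of
variables on shrinking domains is replaced by one Hamiltonian flow, whose
generator is obtained from the contraction principle. The transformation is
defined on the whole phase space, the point of zero action needs no special
treatment, and the exponent $C$ is explicit. We also recover their spectral
estimate, with a smaller error and without the canonical operator.
\end{abstract}

\maketitle

In a strong magnetic field a charged particle turns quickly around a center
which drifts slowly. For an analytic potential these two motions can be
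separated with exponential accuracy. This is the theorem on which the paper
\cite{BDP} is built. It belongs to a line of results which starts with
Neishtadt \cite{Ne} and has been developed by several methods
\cite{Ba,BDPo,CCMM,GL,GV,RS,TZ}.

Below we prove it by a direct argument, which takes up section~\ref{s2} and
uses only Taylor's formula, a geometric series and Banach's fixed point
theorem. The remaining sections deal with the consequences for the spectrum.

\section{Statement of the problem and summary of the results}\label{s1}

\subsection{The operator and its classical Hamiltonian. Assumptions}

Let $v\not\equiv0$ be a real analytic function on $\R^2$, periodic with respect
to a lattice $\Gamma$. For $h,\eps>0$ consider in $L^2(\R^2)$ the operator
\[
\widehat H=\frac12\Big(-ih\frac{\partial}{\partial x_1}+x_2\Big)^2
+\frac12\Big(-ih\frac{\partial}{\partial x_2}\Big)^2+\eps v(x).
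\]
As in \cite{BDP}, we use the guiding center variables $z=(w,y)$, $w=(Q,P)$,
$y=(y_1,y_2)$, given by
\begin{equation}\label{1.1}
x=w+y,\qquad p_1=-y_2,\qquad p_2=-Q .
\end{equation}
They are canonical, with the bracket
$\{f,g\}=f_Pg_Q-f_Qg_P+f_{y_1}g_{y_2}-f_{y_2}g_{y_1}$; the derivative of $g$
along the flow of $f$ is $\{f,g\}$. The classical Hamiltonian becomes
\[
H=I+\eps V,\qquad I=\tfrac12|w|^2,\qquad V(z)=v(w+y).
\]
The flow $R_t$ of $I$ rotates $w$ through the angle $t$ and fixes $y$. We put
$\bar f=\frac1{2\pi}\int_0^{2\pi}f\circ R_t\,dt$. Expanding
$v=\sum v_ke^{ik\cdot x}$ over the dual lattice $\Gamma^*$, we get
\[
\bar H(I,y)=I+\eps\bar v(I,y),\qquad
\bar v(I,y)=\sum_{k\in\Gamma^*}v_kJ_0\big(|k|\sqrt{2I}\big)e^{ik\cdot y},
\]
where $J_0$ is the Bessel function. Since $v$ is analytic, we can fix $\rho>0$
with
\[
m:=\sum_{k\in\Gamma^*}\max(1,\sqrt2|k|)\,e^{\sqrt2\rho|k|}\,|v_k|<\infty .
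\]

\subsection{Averaging with an exponentially small remainder (section \ref{s2})}

\begin{theorem}\label{t1}
Put $\eps_0=1/(20m)$ and $C=\rho\eps_0$. For $0<\eps\le\eps_0$ there are a real
analytic canonical diffeomorphism $\Phi=\mathrm{id}+\eps W$ of $\R^4$, a real
analytic function $\cG(z)$, and a function $g(I,y)$, real analytic on
$[0,\infty)\times\R^2$, such that
\[
H\circ\Phi=\cH(I,y)+e^{-C/\eps}\cG,\qquad \cH=\bar H+\eps^2g .
\]
The functions $W$, $\cG$, $g$ are $\Gamma$-periodic in $y$, and
$|W|+|\cG|+|\nabla\cG|+|g|+|\nabla_yg|$ is bounded on $\R^4$ by a constant
independent of $\eps$.
\end{theorem}

Restriction to a domain $I<\kappa$ gives Theorem~3.1 of \cite{BDP}. In that
statement the constants are allowed to depend on $\kappa$; here they do not.

\subsection{Quantized trajectories and the spectrum (section \ref{s3})}

Denote the Landau levels by $I_\mu=(\mu+\frac12)h$, $\mu=0,1,\dots$

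\begin{defin}
A \emph{trajectory} of a real analytic $\Gamma$-periodic function $a(y)$ is a
connected component of a level set of $a$ in $\R^2$. It is \emph{non-singular}
if it contains no critical point or is a non-degenerate extremum. A
non-singular trajectory is \emph{quantized} if it is unbounded, or if it is a
closed curve enclosing the area $2\pi I_\nu$ for some integer $\nu\ge0$.
\end{defin}

\begin{theorem}\label{t2}
Let $\cK\subset[0,\infty)\times(\R^2/\Gamma)$ be a compact set such that, for
every $(I,y)\in\cK$, the trajectory of $\bar v(I,\cdot)$ through $y$ is
non-singular. There are $c,\eps_1>0$ such that the following holds for
$0<\eps\le\eps_1$, $h>0$ and $(I_\mu,y)\in\cK$.

\textup{(a)} If the trajectory of $\bar H(I_\mu,\cdot)$ through $y$ is
quantized, then
\[
\dist\big(\bar H(I_\mu,y),\spec\widehat H\big)\le c\,(\eps h^2+\eps^2).
\]

\textup{(b)} If the trajectory of $\cH(I_\mu,\cdot)$ through $y$ is quantized,
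then
\[
\dist\big(\cH(I_\mu,y),\spec\widehat H\big)\le c\,(\eps h^2+e^{-C/\eps}).
\]
\end{theorem}

The boundary and interior regimes of \cite{BDP} are families of closed and of
unbounded trajectories, respectively, with $I<\kappa$ and with a neighborhood
of the singular trajectories removed. Each of them lies in such a set $\cK$.
Proposition~1.1 of \cite{BDP} asserts that within $O(h^2+\eps^2)$ of the value
of $\bar H$ on a quantized trajectory there is a number whose distance to
$\spec\widehat H$ is $O(\eps^K+h^L)$, where $K$ and $L$ are arbitrary. By (a),
the nearest point of the spectrum is such a number for all $K$ and $L$ at once.
Similarly, (b) gives numbers $\cH+O(\eps h^2)$ at distance $O(e^{-C/\eps})$
from the spectrum, and hence the spectral estimates in Propositions~6.1 and~6.2
of \cite{BDP}.

\subsection{Earlier proofs. The idea of the present one}\label{ss1.4}

The proof in \cite{BDP} describes the first averaging step, with a generating
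function chosen to be analytic at $I=0$. For the repetition of this step and
for the estimates it refers to \cite{Ne,BDPo,GL}, which are the closest earlier
works. In this scheme one makes about $1/\eps$ steps, gives up a part of the
complex domain at each of them, carries bounds for the normal form and the
remainder through an induction, and finally estimates the composition. A
coordinate-free version is given in \cite{Ba}, and the scheme is still in use;
see \cite[Theorem~5.8]{FW}. Other approaches to exponential averaging rest on
Gevrey bounds for the formal series \cite{RS}, on majorants for a continuous
averaging flow \cite{TZ}, on a fixed point iteration stopped after about
$1/\eps$ steps \cite{CCMM}, or on interpolation of about $1/\eps$ iterates of a
map \cite{GV}. The last method produces an approximating flow rather than a
change of variables.

We write the conjugacy equation for a single generator, discard all spatial
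frequencies above $N=\eps_0/\eps$, and solve the truncated equation
\emph{exactly}. On the remaining frequencies a derivative costs a factor $N$.
Each Poisson bracket comes with a factor $\eps$, and $\eps N$ is small, so the
equation is a contraction in one fixed ball. The error consists of Fourier
tails of analytic functions and is therefore $O(e^{-\rho N})$. No sequence of
domains, Hamiltonians or transformations appears.

We have not met this argument elsewhere, but its ingredients are known. Fourier
cut-offs and exponentially weighted norms are standard in Nekhoroshev theory
\cite{Po}, and an $\eps$-dependent Galerkin truncation is combined with
Neishtadt's iteration in \cite{MS}. The integral solution \eqref{2.3} of the
homological equation is classical; see e.g.\ \cite{Ba}. Weighted norms of the
Fourier transform in all phase variables, which suit the classical and the
quantum problem equally well, are taken from \cite{BGP}; see also \cite{PS}.
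Section~\ref{s3} combines quantum averaging \cite{We} with the usual proof of
Egorov's theorem. The one-dimensional Bohr--Sommerfeld rule needed there is
well known (see \cite{VN}, and \cite{Pa} for periodic symbols). We prove it in
the Appendix, by Moser's deformation method \cite{Mo}, in order to have it
uniformly in the symbol and up to the extrema.

\subsection{List of notation}

\begin{itemize}
\item $\zeta=(\xi,k)$ is the frequency dual to $z=(w,y)$, and $|\zeta|$ is its
Euclidean length;
\item $\sigma(\zeta,\zeta')=\{\zeta\cdot z,\zeta'\cdot z\}$, so that
$|\sigma(\zeta,\zeta')|\le|\zeta|\,|\zeta'|$;
\item $N=\eps_0/\eps\ge1$ is the cut-off frequency; note that $4m\eps N=1/5$ and
$\rho N=C/\eps$;
\item $\widehat f=\Op(f)$ is the Weyl quantization of $f$;
\item for operators, $O(\cdot)$ refers to the operator norm.
\end{itemize}

\section{Classical averaging by one transformation}\label{s2}

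\subsection{Functions of finite degree}

Let $\cA$ be the Banach space of functions
\[
f(z)=\int e^{i\zeta\cdot z}\,d\lambda_f(\zeta),\qquad
\|f\|:=\int e^{\rho|\zeta|}\,d|\lambda_f|<\infty,
\]
where $\lambda_f$ is a complex measure on $\R^2\times\Gamma^*$. These functions
are analytic and $\Gamma$-periodic in $y$, and each derivative of $f$ is
bounded on $\R^4$ by a constant times $\|f\|$. We also use the norm
\[
\|f\|_1:=\int\max(1,|\zeta|)\,e^{\rho|\zeta|}\,d|\lambda_f| .
\]
The frequencies of $V$ are $(k,k)$, so $\|V\|_1=m$.

We say that $f$ has \emph{degree} at most $M\ge1$ if $\lambda_f$ is supported
in the ball $|\zeta|\le M$. In this case $\|f\|_1\le M\|f\|$. Let $\Pi$ be the
operator which restricts $\lambda_f$ to the ball $|\zeta|\le N$. Directly from
the definitions, $\Pi f$ and the tail $r=(1-\Pi)f$ satisfy
\begin{equation}\label{2.1}
\|\Pi f\|_1\le N\|f\|,\qquad \|r\|\le N^{-1}\|f\|_1,\qquad
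|r|+|\nabla r|\le2e^{-\rho N}\|f\|_1 .
\end{equation}
Since $\{e^{i\zeta\cdot z},e^{i\zeta'\cdot z}\}
=-\sigma(\zeta,\zeta')e^{i(\zeta+\zeta')\cdot z}$, degrees add under the
bracket, and $\|\{f,g\}\|\le\|f\|_1\|g\|_1$. Hence, if $f,s_1,\dots,s_n$ have
degree at most $N$, then
\begin{equation}\label{2.2}
\big\|\{s_n,\dots\{s_2,\{s_1,f\}\}\dots\}\big\|
\le n!\,N^{n-1}\,\|s_1\|_1\cdots\|s_n\|_1\,\|f\|_1 .
\end{equation}
Indeed, the $j$-fold bracket has degree at most $(j+1)N$, so returning from
$\|\cdot\|$ to $\|\cdot\|_1$ costs a factor $(j+1)N$, for $j=1,\dots,n-1$.

Finally, integration by parts shows that
\begin{equation}\label{2.3}
Sf:=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,f\circ R_t\,dt
\qquad\text{satisfies}\qquad \{Sf,I\}=\bar f-f .
\end{equation}
The measures of $\bar f$ and $Sf$ are the images of
$\frac{dt}{2\pi}\otimes\lambda_f$ and $\frac{(t-\pi)dt}{2\pi}\otimes\lambda_f$
under the map $(t,\zeta)\mapsto R_{-t}\zeta$, which preserves $|\zeta|$.
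Therefore neither operation raises the degree, and
\[
\|\bar f\|\le\|f\|,\qquad\|\bar f\|_1\le\|f\|_1,\qquad \|Sf\|_1\le2\|f\|_1 .
\]
Both operations, as well as $\Pi$, take real functions to real functions.

\subsection{The equation for the generator}

We look for $\Phi$ as the flow of a Hamiltonian $Su$ at time $\eps$. The
unknown $u$ belongs to the set $\cB$ of real functions of degree at most $N$
with $\|u\|_1\le2m$. This set is complete for $\|\cdot\|_1$. Put
$D_u=\{Su,\cdot\}$ and
\[
T(u)=\sum_{n\ge1}T_n(u),\qquad
T_n(u)=\frac{\eps^n}{n!}\,D_u^n\Big(\Pi V+\frac{\bar u-u}{n+1}\Big).
\]

\begin{prop}\label{p2.1}
There is $u\in\cB$ with
\begin{equation}\label{2.4}
u=\Pi V+\Pi T(u).
\end{equation}
It satisfies $\|T(u)\|_1\le2m$ and $\|u-V\|\le40m^2\eps$.
\end{prop}

\begin{proof}
For $u\in\cB$ and $n\ge1$ we have $\|Su\|_1\le4m$ and
$\|\Pi V+\frac{\bar u-u}{n+1}\|_1\le3m$. Since $4m\eps N=1/5$, estimate
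\eqref{2.2} gives, for $u,u'\in\cB$,
\begin{equation}\label{2.5}
\begin{aligned}
N\|T_n(u)\|&\le3m\,5^{-n},\\
N\|T_n(u)-T_n(u')\|&\le\big(\tfrac32n+1\big)\,5^{-n}\,\|u-u'\|_1 .
\end{aligned}
\end{equation}
For the second line we replace $u$ by $u'$ in its $n+1$ places, one at a time.
Summing over $n$ and using \eqref{2.1}, we obtain
\[
\|\Pi T(u)\|_1\le N\|T(u)\|\le\tfrac34m,\qquad
\|\Pi T(u)-\Pi T(u')\|_1\le\tfrac{23}{32}\|u-u'\|_1 .
\]
Thus the right-hand side of \eqref{2.4} is a contraction of $\cB$ into itself,
and it has a fixed point $u$. As $T_n(u)$ has degree at most $(n+1)N$, we have
$\|T(u)\|_1\le3m\sum_{n\ge1}(n+1)5^{-n}\le2m$. Moreover,
$\|u-V\|\le\|T(u)\|+\|(1-\Pi)V\|\le2m/N=40m^2\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Take $u$ from Proposition~\ref{p2.1} and put $s=Su$. This function is real
analytic and periodic in $y$, we have $|\nabla s|\le4m$, and the second
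derivatives of $s$ are bounded uniformly in $\eps$. So its flow $\Phi^t$
consists of analytic canonical diffeomorphisms of $\R^4$ which commute with the
shifts of $y$ by $\Gamma$. Put $\Phi=\Phi^\eps=\mathrm{id}+\eps W$. Then $W$ is
periodic, $|W|\le4m$, and the Jacobi matrix of $\Phi$ is uniformly bounded by
Gronwall's inequality.

The $n$-th derivative of $f\circ\Phi^t$ in $t$ is $(D_u^nf)\circ\Phi^t$, and
$D_uI=\bar u-u$ by \eqref{2.3}. For $0\le t\le\eps$ Taylor's formula therefore
gives
\begin{equation}\label{2.6}
(I+\eps\Pi V)\circ\Phi^t=I+f_t,\qquad
f_t=\sum_{n\ge0}\frac{t^n}{n!}\,
D_u^n\Big(\eps\Pi V+t\,\frac{\bar u-u}{n+1}\Big),
\end{equation}
since by \eqref{2.2} the remainder of order $n$ is $O(5^{-n})$ uniformly on
$\R^4$. By \eqref{2.4},
\begin{equation}\label{2.7}
f_\eps=\eps\big(\Pi V+\bar u-u+T(u)\big)=\eps\bar u+\eps(1-\Pi)T(u).
\end{equation}
Consequently,
\[
H\circ\Phi=I+\eps\bar u+\eps\Big[(1-\Pi)T(u)+\big((1-\Pi)V\big)\circ\Phi\Big].
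\]
Define $\cH=I+\eps\bar u$ and write the last term as $e^{-C/\eps}\cG$. The
function $\cG$ is real analytic and periodic. Since $\rho N=C/\eps$, the last
inequality in \eqref{2.1} bounds $|\cG|+|\nabla\cG|$ uniformly. The function
$g=(\bar u-\bar V)/\eps$ has $\|g\|\le40m^2$, which bounds $|g|+|\nabla_yg|$.

It remains to check analyticity in $I$. For every $f\in\cA$, Bessel's integral
gives
\begin{equation}\label{2.8}
\bar f(I,y)=\int J_0\big(|\xi|\sqrt{2I}\big)\,e^{ik\cdot y}\,d\lambda_f(\xi,k).
\end{equation}
The function $J_0$ is even and entire, and
$|J_0(\tau)|\le e^{|\operatorname{Im}\tau|}$. So \eqref{2.8} is holomorphic in
$(I,y)$ for $|\operatorname{Im}\sqrt{2I}|+|\operatorname{Im}y|<\rho$, which is a
complex neighborhood of $[0,\infty)\times\R^2$. This applies to $\bar u$ and to
$g$. \qed

\begin{remark}
For the potential $v=\cos x_1+\cos x_2$ the choice $\rho=1/\sqrt2$ gives
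$m=2\sqrt2\,e$, so that $\eps_0=1/(40\sqrt2\,e)$ and $C=1/(80e)$.
\end{remark}

\section{Quantum averaging and the spectral series}\label{s3}

\subsection{Weyl quantization}

We recall some standard formulas; see \cite[Chapters 1, 2, 4]{Fo}. The linear
change \eqref{1.1} is implemented by a unitary operator, after which the
Hilbert space is $L^2(\R_Q)\otimes L^2(\R_{y_2})$ with
$\widehat P=-ih\partial_Q$ and $\widehat y_1=-ih\partial_{y_2}$. If $f$ is the
Fourier transform of any finite measure $\lambda_f$, then
$\widehat f=\int e^{i\zeta\cdot\widehat z}\,d\lambda_f$. In particular,
$\widehat H=\widehat I+\eps\widehat V$, where $\widehat I$ is the harmonic
oscillator in the first factor. Functions of $y$ alone are quantized in the
second factor.

Put $[f]_j=\int|\zeta|^j\,d|\lambda_f|$; for $f\in\cA$ all these moments are
$O(\|f\|)$. The norm of $\widehat f$ is at most $[f]_0$. Expanding the scalar
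factor in the Weyl relation
$e^{i\zeta\cdot\widehat z}e^{i\zeta'\cdot\widehat z}
=e^{ih\sigma(\zeta,\zeta')/2}e^{i(\zeta+\zeta')\cdot\widehat z}$, we get
\begin{align}
\widehat f\,\widehat g&=\Op\Big(fg+\frac h{2i}\{f,g\}\Big)
+O\big(h^2[f]_2[g]_2\big),\label{3.1}\\
\frac ih[\widehat f,\widehat g\,]&=\Op\{f,g\}
+O\big(h^2[f]_3[g]_3\big).\label{3.2}
\end{align}
Since $I$ is quadratic, we have exactly
\begin{equation}\label{3.3}
e^{it\widehat I/h}\,\widehat f\,e^{-it\widehat I/h}=\Op(f\circ R_t).
\end{equation}
Let $\phi_\mu$ be the normalized Hermite function with
$\widehat I\phi_\mu=I_\mu\phi_\mu$, and let $L_\mu$ be the Laguerre polynomial.
Then \cite[\S1.9]{Fo}
\[
\big\langle e^{i\xi\cdot\widehat w}\phi_\mu,\phi_\mu\big\rangle
=\ell_\mu(|\xi|),\qquad \ell_\mu(r)=e^{-hr^2/4}L_\mu(hr^2/2).
\]
In particular, $|\ell_\mu|\le1$. We need a crude but uniform version of Hilb's
formula, cf.\ \cite[\S8.22]{Sz}.

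\begin{prop}\label{p3.1}
For all $\mu$ and all $r\ge0$ one has
$\big|\ell_\mu(r)-J_0(r\sqrt{2I_\mu})\big|\le h^2r^4/48$.
\end{prop}

\begin{proof}
By the equations of Laguerre and Bessel, the difference $\omega(r)$ satisfies
\[
\omega''+\omega'/r+2I_\mu\omega=h^2r^2\ell_\mu/4,\qquad
\omega(0)=\omega'(0)=0 .
\]
For $\mathcal E=\omega'^2+2I_\mu\omega^2$ this gives
$\mathcal E'\le\frac12h^2r^2\sqrt{\mathcal E}$. Hence
$|\omega'|\le\sqrt{\mathcal E}\le h^2r^3/12$, and we integrate once more.
\end{proof}

\subsection{Reduction to Harper-type operators}

The next statement gives an error bound for the reduction discussed in
\cite[\S6.5]{BDP}.

\begin{prop}\label{p3.2}
For $0<\eps\le\eps_0$ and $h>0$, the operator $\widehat H$ is unitarily
equivalent to
\[
\bigoplus_{\mu\ge0}\Op\big(\cH(I_\mu,\cdot)\big)+O(\eps h^2+e^{-C/\eps}).
\]
The same holds with $\bar H$ in place of $\cH$ and with the error
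$O(\eps h^2+\eps^2)$.
\end{prop}

\begin{proof}
Let $u$, $s$, $f_t$ be as in section~\ref{s2}. By \eqref{2.3} we have
$s\circ R_t=s+\int_0^t(u-\bar u)\circ R_\tau\,d\tau$, so for $f=s$ the operator
\eqref{3.3} is strongly differentiable in $t$. Hence $\widehat s$ preserves the
domain of $\widehat I$, and $\frac ih[\widehat s,\widehat I\,]$ equals the
bounded operator $\Op(\bar u-u)$. It follows that $U_t=e^{it\widehat s/h}$
preserves this domain too.

For $0\le t\le\eps$ the power series \eqref{2.6} converges geometrically in
$\cA$. It gives $\|f_t\|=O(\eps)$ and $\partial_tf_t=\bar u-u+\{s,f_t\}$.
Therefore, by \eqref{3.2},
\[
\frac d{dt}\,U_t^*\big(\widehat I+\widehat f_t\big)U_t
=U_t^*\Big(\Op\{s,f_t\}-\frac ih[\widehat s,\widehat f_t]\Big)U_t=O(\eps h^2).
\]
We integrate from $0$ to $\eps$ and use $f_0=\eps\Pi V$, formula \eqref{2.7},
and the bound $[(1-\Pi)f]_0\le e^{-\rho N}\|f\|$. This yields
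\[
U_\eps\widehat HU_\eps^*=\widehat I+\eps\Op(\bar u)+O(\eps^2h^2+e^{-C/\eps}).
\]
By \eqref{3.3}, $\Op(\bar u)$ is the block diagonal part of $\widehat u$ with
respect to the subspaces $\phi_\mu\otimes L^2(\R)$. Its $\mu$-th block is
$\int\ell_\mu(|\xi|)e^{ik\cdot\widehat y}\,d\lambda_u$. By
Proposition~\ref{p3.1} and \eqref{2.8}, this block differs from
$\Op(\bar u(I_\mu,\cdot))$ by at most $h^2[u]_4/48$, for every $\mu$. This
proves the first assertion. The second follows from $\|u-V\|=O(\eps)$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $\cA_0\subset\cA$ consist of the real functions depending on $y$ only. The
following one-dimensional fact is proved in the Appendix.

\begin{prop}\label{p3.3}
Let $y_0$ lie on a non-singular trajectory of $a_0\in\cA_0$. There are $c>0$
and a neighborhood of $(a_0,y_0)$ in $\cA_0\times\R^2$ with the following
property. If $(a,y_*)$ is in this neighborhood, $h>0$, and the trajectory of
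$a$ through $y_*$ is quantized, then $\dist(a(y_*),\spec\widehat a)\le ch^2$.
\end{prop}

By \eqref{2.8}, the map $I\mapsto\bar v(I,\cdot)\in\cA_0$ is continuous, and
$\|\bar u(I,\cdot)-\bar v(I,\cdot)\|\le40m^2\eps$. Since $\cK$ is compact,
finitely many neighborhoods from Proposition~\ref{p3.3} contain, for all small
$\eps$, all the pairs $(\bar v(I,\cdot),y)$ and $(\bar u(I,\cdot),y)$ with
$(I,y)\in\cK$ and $y$ in a fixed cell of $\Gamma$. Take $a=\bar v(I_\mu,\cdot)$
in case (a) and $a=\bar u(I_\mu,\cdot)$ in case (b). Then $I_\mu+\eps a(y)$ is
within $O(\eps h^2)$ of the spectrum of the block $I_\mu+\eps\widehat a$. A
bounded self-adjoint perturbation moves the spectrum by at most its norm, so
Proposition~\ref{p3.2} completes the proof. \qed

\section{Discussion}

The argument of section~\ref{s2} uses two features of the problem: the
unperturbed flow is a periodic group of rotations, and the perturbation is the
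Fourier transform of an exponentially decaying measure. Both hold for every
potential admitted in \cite{BDP}. We make no claim about the more general
systems of \cite{Ne,BDPo,GL}. Because the cut-off is sharp, $\Phi$ need not
depend continuously on $\eps$; Theorem~3.1 of \cite{BDP} does not assert this
either.

In section~\ref{s3} the fast variable is removed at the operator level, so the
homological equations with two frequencies of \cite[Appendix~A]{BDP} do not
arise. We have not reproduced the representation of quasimodes by the canonical
operator, and we do not touch the questions on rational flux and subbands
raised in \cite[sections 7, 8]{BDP}.

\appendix

\section{The Bohr--Sommerfeld rule in one dimension}

To prove Proposition~\ref{p3.3}, we deform the trajectories of $a$ into circles
or straight lines, for which the assertion is explicit.

\subsection*{The deformation}
Let $\gamma$ be the trajectory of $a_0$ through $y_0$. If $\gamma$ is bounded,
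put $X=\R^2$ and $b_0=|y|^2/2$. Otherwise $\gamma$ covers a non-contractible
simple closed curve on $\R^2/\Gamma$ and is invariant under the corresponding
shift $d\in\Gamma\setminus\{0\}$. In this case we regard $\gamma$ as a closed
curve on the cylinder $X=\R^2/\Z d$ and put $b_0=(d_1y_2-d_2y_1)/(2\pi)$. The
area enclosed by a curve going around the cylinder will mean the signed area
between this curve and $\{b_0=0\}$. In both cases the curve $\{b_0=\beta\}$
encloses the area $2\pi\beta$.

We define functions $q_t$, $0\le t\le1$, as follows.

(i) Let $\gamma$ be an extremum. A shift of $y$ is implemented by a unitary
operator, so we may assume $y_0=0$. Put $\gamma_t=\{0\}$, $\beta_0=0$ and
$q_t=(1-t)b_0\pm ta$, with the sign for which $\pm a_0$ has a minimum at $0$.

(ii) Let $\gamma$ be a curve, enclosing the area $2\pi\beta_0$. It is classical
that a smooth simple closed curve in the plane is smoothly isotopic to a round
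circle, and that a non-contractible one on the cylinder is smoothly isotopic to
a straight one. So there is a smooth family of simple closed curves $\gamma_t$,
where $\gamma_0$ is a level curve of $b_0$ and $\gamma_1=\gamma$. After
dilations of the plane, or shifts of the cylinder, all $\gamma_t$ enclose the
area $2\pi\beta_0$. Let $\delta_t$ be the signed distance to $\gamma_t$,
positive on the side where $b_0\to+\infty$. For a suitable sign and some
$\theta\in C^\infty(X)$ we have $\pm(a_0-a_0(y_0))=e^\theta\delta_1$ near
$\gamma$. Put $q_t=e^{t\theta}\delta_t\pm t(a-a_0)$.

For $a$ close to $a_0$, a neighborhood of $\gamma_t$ is filled by closed level
curves of $q_t$, together with one non-degenerate minimum in case (i). Let
$2\pi b_t(y)$ be the area enclosed by the curve through $y$. For $t=0$ this is
the function $b_0$ above. The function $b_t(y)$ is smooth in $(t,y)$, and
$a=F(b_1)$ near $\gamma$ with a smooth $F$. In case (ii) this follows from the
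implicit function theorem, since the derivative of the area with respect to the
level is $\oint dl/|\nabla q_t|>0$. In case (i) the analytic Morse lemma with
parameters gives coordinates $\eta$ with $q_t=\mathrm{const}+|\eta|^2$, and the
area of $\{|\eta|\le r\}$ is a convergent power series in $r^2$ with non-zero
linear term.

These constructions depend only on upper bounds for $q_t$ and its derivatives
(on a complex neighborhood in case (i)) and on a lower bound for its gradient
or Hessian. Hence all the bounds below are uniform for $a$ near $a_0$. We can
also fix a small interval $\Delta$ around $\beta_0$ such that, for all these
$a$ and all $t$, the function $F$ is defined on $\Delta$ and $f(b_t)$ extends
by zero to an element of $C_0^\infty(X)$ whenever $f\in C_0^\infty(\Delta)$.
Choose real $\chi,\widetilde\chi\in C_0^\infty(\Delta)$ with $\chi=1$ near
$\beta_0$ and $\widetilde\chi=1$ on $\supp\chi$.

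\subsection*{The unitary conjugation}
The curve $\{b_t=\beta\}$ encloses the area $2\pi\beta$. Differentiating this
identity in $\beta$ and in $t$, we obtain
\[
\oint_{b_t=\beta}\frac{dl}{|\nabla b_t|}=2\pi,\qquad
\oint_{b_t=\beta}\frac{\partial_tb_t\,dl}{|\nabla b_t|}=0 .
\]
So the flow of $b_t$ is $2\pi$-periodic, and $\partial_tb_t$ has zero mean
along it. Let $S_t$ be the operator \eqref{2.3} for this flow, and put
$s_t=-\widetilde\chi(b_t)\,S_t(\partial_tb_t)\in C_0^\infty(X)$. Then
$\{s_t,b_t\}=\widetilde\chi(b_t)\partial_tb_t$. Hence, for smooth $f$ supported
in $\supp\chi$,
\[
\partial_tf(b_t)=\{s_t,f(b_t)\}.
\]
An element of $C_0^\infty(X)$, viewed as a function on the plane, is the
Fourier transform of a measure. Each moment of this measure is bounded in terms
of the support and finitely many derivatives, so \eqref{3.1} and \eqref{3.2}
apply. Define unitary operators $Y_t$ by
$\partial_tY_t=\frac ih\widehat s_tY_t$, $Y_0=1$. By \eqref{3.2}, the
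derivative of $Y_t^*\Op(f(b_t))Y_t$ is $O(h^2)$, and therefore
\begin{equation}\label{A.1}
\Op\big(f(b_1)\big)\,Y_1=Y_1\Op\big(f(b_0)\big)+O(h^2).
\end{equation}

\subsection*{The quasimode}
Put $\beta=b_1(y_*)$ and $E=a(y_*)=F(\beta)$. If $(a,y_*)$ is close to
$(a_0,y_0)$, then $\chi(\beta)=1$. We claim that there is a unit vector $\phi$,
independent of $f$, with
\begin{equation}\label{A.2}
\Op\big(f(b_0)\big)\phi=f(\beta)\phi+O(h^2).
\end{equation}
On the cylinder, $b_0$ is linear. Hence $\Op(f(b_0))=f(\widehat b_0)$ and
$\spec\widehat b_0=\R$, and we take $\phi$ in the spectral subspace of
$\widehat b_0$ for the interval $[\beta-h^2,\beta+h^2]$. In the plane, the
quantization condition reads $\beta=I_\nu$, and we take $\phi=\phi_\nu$. The
symbol $f(b_0)$ is invariant under rotations, so by \eqref{3.3}, applied in the
variables $y$, its quantization has $\phi_\nu$ as an eigenvector. If $\lambda$
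is the measure of this symbol, Proposition~\ref{p3.1} shows that the eigenvalue
is
\[
\int\ell_\nu(|k|)\,d\lambda(k)
=\int J_0\big(|k|\sqrt{2\beta}\big)\,d\lambda(k)+O(h^2)=f(\beta)+O(h^2).
\]
This proves \eqref{A.2}.

Now put $\psi=Y_1\phi$ and use \eqref{A.1} and \eqref{A.2} with $f=\chi$ and
with $f=(F-E)\chi$. We get
\[
\Op\big(\chi(b_1)\big)\psi=\psi+O(h^2),\qquad
\Op\big((a-E)\chi(b_1)\big)\psi=O(h^2).
\]
Since $\{a,\chi(b_1)\}=0$, formula \eqref{3.1} gives
\[
(\widehat a-E)\psi=(\widehat a-E)\Op\big(\chi(b_1)\big)\psi+O(h^2)=O(h^2).
\]
As $\psi$ is a unit vector and $\widehat a$ is self-adjoint,
$\dist(E,\spec\widehat a)=O(h^2)$. \qed

\end{document}
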